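\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\wro}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Connection problem for the tau-function of the general Painlev\'e-III equation and its long-distance Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.}
We compute the constant factor that links the small-time and large-time asymptotics of the tau-function of the Painlev\'e III equation of type $D_6$. The two parameters of the equation are arbitrary. Every solution is covered, including the logarithmic, resonant and separatrix ones. The theorem of Its and Prokhorov is the case of zero parameters and generic Cauchy data. We also prove that the long-distance expansion of the tau-function is a convergent Fourier series. In the sine-Gordon case this settles a conjecture of Its, Lisovyy and Tykhyy.

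\section{Introduction}

We consider the third Painlev\'e equation of the generic type $D_6$, written as a system for matrices $P(r)\in SL_2(\C)$ and $B(r)\in\mathfrak{sl}_2(\C)$,
\begin{equation}\label{sys}
rP'=2BP,\qquad B'=\frac r2[\sigma_3,Q],\qquad Q:=P\sigma_3P^{-1}.
\end{equation}
Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The parameters of the equation appear as the first integrals $\theta_\infty=B_{11}$ and $\theta_0=(P^{-1}BP)_{11}$. We put
$$
\mu=\tfrac12(\theta_\infty+\theta_0),\qquad m=\tfrac12(\theta_\infty-\theta_0),\qquad t=r^2 .
$$
The tau-function is defined, up to a constant factor, by
\begin{equation}\label{taudef}
r\frac{d\ln\tau}{dr}=h:=\Tr B^2+\frac{r^2}2\Tr\sigma_3Q .
\end{equation}
As a function of $t$, $\varsigma=h/2$ satisfies the standard sigma-form of Painlev\'e III,
$$
(t\ddot\varsigma)^2=(4\dot\varsigma^2-1)(\varsigma-t\dot\varsigma)-4\theta_0\theta_\infty\dot\varsigma+\theta_0^2+\theta_\infty^2 .
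$$
The substitution $P=e^{-iu\sigma_1/2}$, $x=2r$ gives $\theta_0=\theta_\infty=0$ and the radial sine-Gordon equation
\begin{equation}\label{sG}
u_{xx}+\frac{u_x}x+\sin u=0 .
\end{equation}
In that case $\tau$ is the function studied by Its and Prokhorov \cite{IP}.

The asymptotics of the solutions and their connection formulae go back to Jimbo \cite{J}, Novokshenov \cite{N} and Kitaev \cite{K}. We rederive what we need, in the following form. Let $S\in\mathfrak{sl}_2$ have eigenvalues $\pm\sigma$ with $|\Re\sigma|<\frac12$, and let $g\in SL_2$. These \emph{Cauchy data} define a solution with $\theta_\infty=S_{11}$, $\theta_0=(g^{-1}Sg)_{11}$ and
\begin{equation}\label{at0}
B=S+o(1),\qquad P=t^Sg\,(I+o(1)),\qquad \tau=C_0\,r^{2\sigma^2}(1+o(1)),\qquad r\to0 .
\end{equation}
For $j\in\Z$ let $\ep_j=(-1)^j$, and let $\be_j=\binom10$ for even $j$ and $\be_j=\binom01$ for odd $j$. Write $\wro yz=\det(y,z)$ and introduce the vectors
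\begin{equation}\label{YZ}
Y_j=e^{-i\pi jS}\gamma_{\ep_j\theta_\infty}(S)\be_j,\quad
Z_j=e^{-i\pi jS}\gamma_{\ep_j\theta_0}(-S)g\be_{j+1},\quad
\gamma_\theta(s)=\frac{\Gamma(1-2s)}{\Gamma(1-s-\theta)} .
\end{equation}
The asymptotic parameters at infinity are
\begin{equation}\label{nurho}
e^{2\pi i\nu}=\wro{Y_0}{Z_0}\wro{Z_1}{Y_1},\qquad e^{2\pi i\rho}=\wro{Y_{-1}}{Z_0}\wro{Y_0}{Z_1},
\end{equation}
and generically
\begin{equation}\label{atinf}
\tau=C_\infty\,r^{2\mu^2+m^2-\nu^2}e^{r^2/2+4i\nu r}(1+o(1)),\qquad r\to+\infty .
\end{equation}

The connection problem for $\tau$ asks for the ratio $C_\infty/C_0$. For special one-parameter families it was solved by Tracy \cite{T} (the Ising model) and in \cite{E,DKV} (the Bessel kernel). For generic solutions of \eqref{sG} the answer was conjectured in \cite{ILT} and proved in \cite{IP}. The method was then applied to Painlev\'e VI and homogeneous Painlev\'e II \cite{ILP}, to Painlev\'e I \cite{LR}, and recently to the general Painlev\'e II equation \cite{ILTZ}. For Painlev\'e V there are the conjectures of \cite{LNR}. The case of Painlev\'e III$(D_6)$ is listed as open in \cite{Pr}, and we know of no later solution.

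To state our result, take a row vector $\ell\ne0$ with $\ell S=\sigma\ell$, and define $\xi_1,\xi_2$ by
\begin{equation}\label{xi}
e^{2\pi i\xi_1}=e^{-i\pi(\mu+\nu)}\wro{Z_1}{Y_1}\frac{\ell Y_0}{\ell Z_1},\qquad
e^{2\pi i\xi_2}=e^{-i\pi(\mu+\nu)}\wro{Z_1}{Y_1}\frac{\ell Z_2}{\ell Y_1}.
\end{equation}
Let $G$ be the Barnes function and $\hat G(v)=G(1+v)/G(1-v)$.

\begin{theorem}\label{T1}
Let $\theta_0,\theta_\infty\in\C$ be arbitrary. Suppose that $|\Re\sigma|<\frac12$, and that $\nu$ in \eqref{nurho} can be chosen with $|\Re\nu|<\frac12$ and $\nu\pm m\notin\Z\setminus\{0\}$. Then \eqref{at0} and \eqref{atinf} hold, and $C_\infty/C_0=\cR$, where
\begin{multline}\label{answer}
\cR=(2\pi)^\nu\,2^{m^2-3\nu^2}e^{i\pi\mathcal Q}\,
\frac{G(1+2\sigma)G(1-2\sigma)G(1+\nu+m)G(1+\nu-m)}{\prod_\pm G(1+\sigma\pm\theta_0)\,G(1-\sigma\pm\theta_\infty)}\\
\times\frac{\hat G(\xi_1-\frac{\nu-m}2)\,\hat G(\xi_2-\frac{\nu+m}2)}{\hat G(\xi_1+\frac{\nu-m}2)\,\hat G(\xi_2+\frac{\nu+m}2)},
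\end{multline}
$$
\mathcal Q=2\xi_1\xi_2+2(\mu+\sigma)\xi_1+2(\mu-\sigma)\xi_2+\mu^2-\sigma^2 .
$$
The value of $\cR$ does not depend on the choices of $\ell$, $\xi_1$, $\xi_2$ or on the sign of $\sigma$. Where the formula is indeterminate, it extends by continuity in $(S,g)$.
\end{theorem}

In the case \eqref{sG}, mark the parameters of \cite{IP} by a star. Then $\sigma=\frac12-2\sigma_*$, $\nu=-i\nu_*$ and $\xi_1=-\xi_2=\eta_*-\sigma_*$, and the ratio in \cite{IP} is $2^{2\sigma^2+\nu^2}\cR$. The expression given there results from applying \eqref{answer} to the complex conjugate solution and using the duplication formula for $G$.

The hypotheses of Theorem \ref{T1} serve only to make a single term dominant at each end. In Section \ref{sec:non} we remove all of them: Theorems \ref{T3} and \ref{T4} give both asymptotics, and the constant, for every solution of \eqref{sys}. The next theorem replaces \eqref{atinf} by an exact identity. Put
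\begin{equation}\label{Cinf}
\cC_\infty(\nu)=G(1+\nu+m)G(1+\nu-m)(2\pi)^{-\nu}2^{m^2-3\nu^2}e^{i\pi(m^2-\nu^2)/2}.
\end{equation}

\begin{theorem}\label{T2}
There is a function $\mathcal D(\nu,r)$, entire in $\nu,m,\mu,\ln r$, with the following properties. As $r\to+\infty$, $\mathcal D\sim1+\sum_{l\ge1}D_lr^{-l}$, where the $D_l$ are polynomials in $\nu,m,\mu$. For all $\nu,\rho\in\C$ the series
\begin{equation}\label{fourier}
\sum_{n\in\Z}e^{2\pi in\rho}\,\cG(\nu+n,r),\qquad
\cG(\nu,r)=\cC_\infty(\nu)\,r^{2\mu^2+m^2-\nu^2}e^{r^2/2+4i\nu r}\,\mathcal D(\nu,r),
\end{equation}
converges locally uniformly to a tau-function of \eqref{sys}. If $\nu,\rho$ are given by \eqref{nurho}, then the function $\tau$ in \eqref{at0} equals this sum times $C_0\cR/\cC_\infty(\nu)$, with no restriction on $\Re\nu$.
\end{theorem}

For \eqref{sG}, a convergent series of this kind was the other conjecture of \cite{ILT}; see also \cite{GMS}. We prove it in Section \ref{sec:ILT}. For the remaining Painlev\'e equations such expansions were proposed in \cite{BLMST}. We do not treat the type $D_7$, nor the elliptic asymptotics in non-real directions.

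The proof follows the plan of \cite{B,IP,ILP}: one extends $d\ln\tau$ to the monodromy data and compares the two ends. Our extension is the matrix version of the action form of \cite[Section 7]{IP}. At zero we use the Widom determinant of \cite{CGL}, and at infinity the steepest descent method \cite{DZ,FIKN}. The link between quasi-periodicity and Fourier series comes from \cite{ILT}, and the role of Wronskian (cluster) coordinates is familiar from \cite{BK,CLT}. Two features make the general case accessible. First, the system \eqref{sys} contains the diagonal gauge factors, so the dependence on $\theta_0,\theta_\infty$ comes with no extra work. Second, our estimates at infinity are uniform on circles in the $e^{2\pi i\rho}$-plane that move with $r$, so \eqref{fourier} can be obtained as a Laurent series.

\section{The Riemann-Hilbert Representation of the Solutions}\label{sec:RH}

\subsection{Monodromy data}
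The system \eqref{sys} is the compatibility condition for
\begin{equation}\label{lax}
\Psi_\lambda=\Bigl(\frac{ir}2\sigma_3+\frac B\lambda-\frac{ir}{2\lambda^2}Q\Bigr)\Psi,\qquad
\Psi_r=\Bigl(\frac{i\lambda}2\sigma_3+\frac Br+\frac i{2\lambda}Q\Bigr)\Psi .
\end{equation}
Up to a power of $t$, $\tau$ is the Jimbo-Miwa-Ueno tau-function. By Miwa's theorem \cite{Mi}, $\tau$ is entire in $\ln r$, and $P,B$ are meromorphic in $\ln r$. We combine this with Hartogs' lemma \cite[Lemma 2.2.11]{Ho}: a family of entire functions that is jointly holomorphic when the variable lies in some disc is jointly holomorphic everywhere.

Put $\lambda_j=e^{-i\pi(j+1/2)}\lambda$. Let $y_j,z_j$ be the vector solutions of \eqref{lax} with
\begin{equation}\label{yz}
\begin{aligned}
y_j&\sim(r\lambda_j)^{\ep_j\theta_\infty}e^{-r\lambda_j/2}\,\be_j,&&r\lambda_j\to+\infty,\\
z_j&\sim(r/\lambda_j)^{\ep_j\theta_0}e^{-r/(2\lambda_j)}P\be_{j+1},&&r/\lambda_j\to+\infty .
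\end{aligned}
\end{equation}
Their Wronskians are constant. Together with $\theta_0,\theta_\infty$ they form the \emph{monodromy data}, which determine $(P,B)$ by Liouville's theorem. If $M$ is the monodromy operator for $\lambda\mapsto e^{2\pi i}\lambda$, then $My_{j+2}=y_j$ and $Mz_{j+2}=z_j$. Also
\begin{equation}\label{sides}
\wro{y_j}{y_{j+1}}=\ep_je^{i\pi\ep_j\theta_\infty},\qquad \wro{z_j}{z_{j+1}}=-\ep_je^{-i\pi\ep_j\theta_0}.
\end{equation}
We name six Wronskians and one product:
\begin{gather*}
K_0=\wro{y_0}{z_0},\qquad K_1=\wro{z_1}{y_1},\qquad X=K_0K_1,\\
U_+=\wro{y_{-1}}{z_0},\qquad U_-=\wro{y_0}{z_{-1}},\qquad V_+=\wro{y_0}{z_1},\qquad V_-=\wro{y_1}{z_0}.
\end{gather*}
If $X\ne0$, these determine all the others. The Pl\"ucker identity
\begin{equation}\label{pl}
\wro ab\,c+\wro bc\,a+\wro ca\,b=0
\end{equation}
gives
\begin{gather}
U_+U_-=e^{-2\pi im}-X,\qquad V_+V_-=e^{2\pi im}-X,\label{prod}\\
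\Tr M=2\cos2\pi\theta_\infty-\wro{y_0}{y_2}\wro{y_1}{y_3}.\label{trace}
\end{gather}

We use two symmetries that preserve $h$. Conjugation of $P,B$ by $\sigma_1$ changes the signs of $\theta_0,\theta_\infty$ and replaces $\wro{y_i}{z_j}$ by $-\wro{y_{i+1}}{z_{j+1}}$. The map $(P,B)\mapsto(P^{-1},-P^{-1}BP)$, $\lambda\mapsto1/\lambda$ exchanges the roles of the $y$'s and the $z$'s.

Below, ``eigenvector'' refers to $M$. For complex numbers, $\alpha\le\beta$ means $\beta-\alpha\in\Z_{\ge0}$. The solution $y_j$ is an eigenvector exactly when $\wro{y_j}{y_{j+2}}=0$, and by \eqref{sides} its eigenvalue is then $e^{2\pi i\ep_j\theta_\infty}$. For $z_j$ the eigenvalue is $e^{-2\pi i\ep_j\theta_0}$.

\begin{lemma}\label{Lred}
If $y_i$ is an eigenvector and is proportional to $z_j$, then $\ep_i\theta_\infty+\ep_j\theta_0\ge0$.
\end{lemma}
\begin{proof}
In this case both asymptotics \eqref{yz} hold in all directions. The function $\lambda^{-\ep_i\theta_\infty}e^{r\lambda_i/2+r/(2\lambda_j)}y_i$ is holomorphic on $\C^*$, has a non-zero limit at $\infty$, and is of exact order $\lambda^{-\ep_i\theta_\infty-\ep_j\theta_0}$ at $0$. So it is a polynomial in $1/\lambda$ of degree $\ep_i\theta_\infty+\ep_j\theta_0$.
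\end{proof}

\subsection{The problem at small $r$}
Now allow any $S$ with $2\sigma\notin\Z\setminus\{0\}$, and put $s=r\lambda$. The system $\Phi_s=(\frac i2\sigma_3+S/s)\Phi$ has a unique solution $H(s;S)s^S$ with $H$ entire and $H(0;S)=I$. With $s=i\xi$, the first component of the solution recessive at $i\infty$ is the Whittaker function $\xi^{-1/2}W_{\theta_\infty+1/2,\sigma}(\xi)$. The expansion of this function at zero shows that the solution with the asymptotics of $y_j$ is $H(s;S)s^Se^{-i\pi S/2}Y_j$. Put
$$
P_0=t^Sg,\qquad H_+=H(s;S),\qquad H_-=P_0\,H(t/s;-g^{-1}Sg)\,P_0^{-1},\qquad J=H_+H_-^{-1}.
$$
The Riemann-Hilbert problem is to factor
\begin{equation}\label{RH0}
J=R_-^{-1}R_+,\qquad R_-(\infty)=I,
\end{equation}
with $R_+$ and $R_-$ holomorphic and invertible inside and outside $|s|=1$, respectively. If it is solvable, then $\Psi=R_-H_+s^S=R_+H_-s^S$ satisfies \eqref{lax} by Liouville's theorem, with $P=R_+(0)P_0$. Moreover
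\begin{equation}\label{YZyz}
y_j=\Psi e^{-i\pi S/2}Y_j,\qquad z_j=\Psi e^{-i\pi S/2}Z_j .
\end{equation}
Conversely, a solution of \eqref{sys} whose Wronskians are those of $Y_j,Z_j$ yields a factorization \eqref{RH0}. We say that such a solution \emph{has Cauchy data} $(S,g)$. Let $\Pi_+$ be the projection onto non-negative powers of $s$, let $\Pi_-=1-\Pi_+$, and set
$$
\tau_0=t^{\sigma^2}\det(\Pi_+J^{-1}\Pi_+J\,\Pi_+),
$$
where the determinant is taken on the range of $\Pi_+$. It is holomorphic in $(S,g,\ln r)$.

\begin{proposition}\label{P0}
If a solution has Cauchy data $(S,g)$, then $\tau_0$ is its tau-function. Moreover:

(a) For $|\Re\sigma|<\frac12$ such a solution exists. It satisfies \eqref{at0} with $\tau=\tau_0$, $C_0=1$ and errors $O(t^\varepsilon)$, for any $\varepsilon<1-2|\Re\sigma|$, locally uniformly in $(S,g)$.

(b) For $2\sigma\notin\Z$ we have, with locally uniform convergence,
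\begin{equation}\label{short}
\tau_0=\sum_{n\in\Z}t^{(\sigma+n)^2}F_n(t).
\end{equation}
Here the $F_n$ are entire, $F_0(0)=1$, and $F_{-1}(0)$ is rational in $(S,g,\sigma)$.

(c) If in (b) some $y_i$ is an eigenvector and $\sigma=-\ep_i\theta_\infty$, or some $z_j$ is an eigenvector and $\sigma=-\ep_j\theta_0$, then $F_n=0$ for $n<0$.
\end{proposition}
\begin{proof}
By Widom's formula \cite[Section 2.1 and Theorem 2.3]{CGL}, the determinant is non-zero exactly when \eqref{RH0} is solvable, and then
$$
\partial_t\ln\det=\frac1{2\pi i}\oint\Tr\bigl\{J^{-1}\partial_tJ\,(\partial_sH_-\,H_-^{-1}+R_+^{-1}\partial_sR_+)\bigr\}ds .
$$
Here $J^{-1}\partial_tJ=-\frac i{2s}Q_0$ with $Q_0=P_0\sigma_3P_0^{-1}$. So the right side equals $-\frac i2\Tr(Q_0R_+^{-1}\partial_sR_+)|_{s=0}$. The coefficient of $s^{-2}$ in $\frac12\Tr(\Psi_s\Psi^{-1})^2$ is $h/2$ by \eqref{lax}. Computed from $\Psi=R_+H_-s^S$, it is $\sigma^2-\frac{it}2\Tr(Q_0R_+^{-1}\partial_sR_+)|_{s=0}$. This proves the first claim.

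(a) On $|s|=1$ we have $H_-=I+O(t^\varepsilon)$. Hence \eqref{RH0} is solvable for small $t$, with $R_-=I+O(t^\varepsilon)$. This gives the estimates for $B$ and $\tau_0$. On $|s|=t$ we have $P_0^{-1}H_+P_0=I+O(t^\varepsilon)$. Hence $P_0^{-1}R_+(0)P_0=I+O(t^\varepsilon)$, which is the estimate for $P$.

(b) This is the minor expansion of \cite[Section 2.2]{CGL}. The determinant equals $\det(1+\mathsf{ad})$, where
$$
\mathsf a=\Pi_+H_+^{-1}\Pi_+H_+\Pi_-,\qquad \mathsf d=\Pi_-H_-^{-1}\Pi_+H_-\Pi_+ .
$$
The operator $\mathsf a$ does not depend on $t$, and $\mathsf d=t^{-L}\mathsf d|_{t=1}\,t^L$ with $L=s\partial_s-S$. Use the basis $s^kv_\pm$, where $Sv_\pm=\pm\sigma v_\pm$. The matrix entries decay faster than any geometric progression, because $H$ is entire. Terms of the Cauchy-Binet expansion are labelled by two sets of basis vectors of equal size, one with $k\ge0$ and one with $k<0$. Suppose the first set contains $n$ more vectors of type $v_-$ than the second. Then the term is proportional to $t^{N+2n\sigma}$, with an integer $N\ge n^2$. For $n=0$ and $n=-1$, equality holds for one term only.

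(c) In the first case $\be_i$ is proportional to $v_-$ (see \eqref{stokes} below), and $H_+$ preserves this line. In the second case $g\be_{j+1}$ is proportional to $v_+$, and $H_-$ preserves that line. So $\mathsf a$ or $\mathsf d$ is block triangular, and its minors with $n<0$ vanish.
\end{proof}

Let $2\cos2\pi\sigma=\Tr M$. We call $\sigma$ \emph{admissible} if the following holds for $\sigma'=\pm\sigma$: every eigenvector $y_i$ with eigenvalue $e^{2\pi i\sigma'}$ has $\sigma'\le\ep_i\theta_\infty$, and every eigenvector $z_j$ with that eigenvalue has $\sigma'\ge-\ep_j\theta_0$.

\begin{lemma}\label{Linv0}
Let $2\sigma\notin\Z\setminus\{0\}$. A solution has Cauchy data with this $\sigma$ if and only if $\sigma$ is admissible. The data extend holomorphically to nearby solutions.
\end{lemma}
\begin{proof}
Write $\theta=\theta_\infty$. From \eqref{YZ},
\begin{equation}\label{stokes}
\wro{Y_0}{Y_2}=\frac{-2\pi iS_{21}}{\prod_\pm\Gamma(1-\theta\pm\sigma)},\qquad
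\wro{Y_1}{Y_3}=\frac{2\pi iS_{12}}{\prod_\pm\Gamma(1+\theta\pm\sigma)},
\end{equation}
and $S_{12}S_{21}=\sigma^2-\theta^2$. This gives necessity. For sufficiency we solve \eqref{stokes} for $S$, with the $y_j$ on the left. If no Gamma function has a pole, the solution is unique, and \eqref{trace} gives the required product. If $\theta+\sigma'\in\Z_{<0}$, admissibility gives $\wro{y_0}{y_2}\ne0$. Then the first equation determines $S_{21}\ne0$, the product determines $S_{12}$, and the second equation follows from \eqref{trace}. The remaining case is symmetric.

Thus $y_j=\Psi e^{-i\pi S/2}Y_j$ for a unimodular solution $\Psi$ with monodromy $e^{2\pi iS}$. The same argument for the $z_j$ gives a matrix $\tilde S$ and a unimodular solution $\Psi g$ with monodromy $e^{2\pi i\tilde S}$. Since $2\sigma\notin\Z\setminus\{0\}$, we get $\tilde S=g^{-1}Sg$, and \eqref{YZyz} holds. Every step is locally holomorphic.
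\end{proof}

\subsection{The problem at large $r$}
The Weber system $\phi'=\left(\begin{smallmatrix}\zeta/2&a\\b&-\zeta/2\end{smallmatrix}\right)\phi$ has the solutions
$$
\phi_0,\phi_2=\binom{\mp aD_{-ab-1}(\pm\zeta)}{D_{-ab}(\pm\zeta)},\qquad
\phi_1,\phi_3=\binom{D_{ab}(\mp i\zeta)}{\mp ibD_{ab-1}(\mp i\zeta)},
$$
where $D$ denotes the parabolic cylinder function. The solution $\phi_l$ is recessive on $\arg\zeta=\pi l/2$, and
\begin{equation}\label{weber}
\begin{gathered}
\wro{\phi_1}{\phi_2}=\wro{\phi_3}{\phi_0}=e^{i\pi ab/2},\qquad
\wro{\phi_1}{\phi_0}=\wro{\phi_3}{\phi_2}=e^{-i\pi ab/2},\\
\wro{\phi_0}{\phi_2}=-\frac{\sqrt{2\pi}\,a}{\Gamma(1+ab)},\qquad
\wro{\phi_1}{\phi_3}=\frac{i\sqrt{2\pi}\,b}{\Gamma(1-ab)} .
\end{gathered}
\end{equation}
In each quadrant, form a matrix from the two $\phi_l$ that are recessive on its boundary, with the odd index first. Divide each column by its leading factor $(i^{-l}\zeta)^{\pm ab}e^{\pm\zeta^2/4}$, and call the result $W(\zeta;a,b)$. Then
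\begin{equation}\label{Wexp}
W\sim I+\frac1\zeta\begin{pmatrix}0&-a\\b&0\end{pmatrix}+\dots,\qquad\zeta\to\infty .
\end{equation}
The coefficients are polynomials in $a,b$. They are diagonal at even orders and off-diagonal at odd orders. The jumps of $W$ on the axes are $I+O(|\zeta|^Ce^{-|\zeta|^2/2})$.

Take parameters $\ba=(a_1,b_1,a_2,b_2,\theta_0,k)\in\C^5\times\C^*$. Define $\nu$, $m$ and $\theta_\infty=\theta_0+2m$ by
$$
\nu_1:=a_1b_1=m+\nu,\qquad\nu_2:=a_2b_2=m-\nu .
$$
For $\lambda_0=-i\lambda>0$ put, with principal branches,
\begin{gather*}
f=r^{\theta_\infty}\lambda_0^{\theta_0}(\lambda_0+i)^{\nu_1}(\lambda_0-i)^{\nu_2}e^{ir(\lambda+1/\lambda)/2},\\
\zeta_{1,2}=i(2r/\lambda_0)^{1/2}(\lambda_0\pm i),\qquad f_j=f\,(-i\zeta_j)^{-\nu_j}e^{-\zeta_j^2/4}.
\end{gather*}
The functions $\zeta_1,f_1^{\pm1}$ continue holomorphically to $\Re\lambda>0$, and $\zeta_2,f_2^{\pm1}$ to $\Re\lambda<0$. We have $\zeta_1(1)=\zeta_2(-1)=0$, with derivatives $\zeta'_{1,2}=e^{\pm i\pi/4}\sqrt{2r}$ at these points. The values of $f_1,f_2$ there are
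\begin{equation}\label{fhat}
\begin{aligned}
\hat f_1&=e^{ir}r^{\theta_\infty}(2r)^{-\nu_1/2}2^{\nu_2}e^{-\frac{i\pi}2(\theta_\infty-\nu_1/2)},\\
\hat f_2&=e^{-ir}r^{\theta_\infty}(2r)^{-\nu_2/2}2^{\nu_1}e^{\frac{i\pi}2(\theta_\infty-\nu_2/2)} .
\end{aligned}
\end{equation}
Put $\hat a_j=a_j\hat f_j^2$ and $\hat b_j=b_j\hat f_j^{-2}$, and let
\begin{equation}\label{kappa}
\kappa_+=\hat a_1\hat b_2=a_1b_2E,\qquad \kappa_-=\hat a_2\hat b_1=a_2b_1/E,\qquad
E=e^{4ir}(8r)^{-2\nu}e^{-i\pi(\theta_\infty+\mu)} .
\end{equation}

Let $W_j=f_j^{\sigma_3}W(\zeta_j;a_j,b_j)f_j^{-\sigma_3}$. For $r>0$ these matrices jump on the contour $\Sigma=\{\Re(\lambda+1/\lambda)=\pm2\}$. For $|\arg r|\le\pi/4$ we keep $\Sigma$ and continue each piece analytically in $r$. The Riemann-Hilbert problem is to find $\Xi(\lambda)$ such that:
\begin{itemize}
\item $\Xi$ is holomorphic on $\C^*\setminus\Sigma$, is bounded at $0$, and $\Xi=I+\Xi_1/\lambda+\dots$ at $\infty$;
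\item $\Xi W_1^{-1}$ extends holomorphically to $\Re\lambda>0$, and $\Xi W_2^{-1}$ to $\Re\lambda<0$.
\end{itemize}

\begin{proposition}\label{Pinf}
For every $\ba$ this problem defines a solution of \eqref{sys}, with $P=\Xi(0)(kr^{2\mu})^{\sigma_3}$ and
\begin{equation}\label{mono}
\begin{aligned}
K_0&=k^{-1}e^{i\pi\nu},& K_1&=ke^{i\pi\nu},\\
U_+&=-k^{-1}e^{i\pi(\nu-\theta_\infty)}\frac{\sqrt{2\pi}\,a_1}{\Gamma(1+\nu_1)},&
U_-&=ike^{i\pi\mu}\frac{\sqrt{2\pi}\,b_1}{\Gamma(1-\nu_1)},\\
V_+&=ike^{-i\pi\mu}\frac{\sqrt{2\pi}\,b_2}{\Gamma(1-\nu_2)},&
V_-&=k^{-1}e^{i\pi(\nu+\theta_\infty)}\frac{\sqrt{2\pi}\,a_2}{\Gamma(1+\nu_2)} .
\end{aligned}
\end{equation}
This solution has a tau-function $\tau_\infty=r^ce^{r^2/2+4i\nu r}\,\cT$ that is holomorphic in $(\ba,\ln r)$. Here $c$ is a polynomial in $\nu,m,\mu$, and
\begin{equation}\label{Texp}
\cT\sim1+\sum_{l\ge1}\mathcal P_l\,r^{-l},\qquad \mathcal P_1=-\tfrac18(\kappa_++\kappa_-)+(\text{terms free of }\kappa_\pm).
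\end{equation}
The $\mathcal P_l$ are polynomials in $\nu,m,\mu,\kappa_\pm$. The expansion is uniform as $r\to\infty$, $|\arg r|\le\pi/8$, as long as these five quantities stay bounded.
\end{proposition}
\begin{proof}
\emph{Monodromy.} Suppose $\Xi$ exists, and put $\phi_l^{(j)}=\Xi W_j^{-1}f_j^{\sigma_3}\phi_l(\zeta_j)$. In the $j$-th half-plane, the columns of $\Xi f^{\sigma_3}$ are constant multiples of the $\phi^{(j)}_l$. So the logarithmic derivatives of $\Xi f^{\sigma_3}$ in $\lambda$ and $r$ are holomorphic on $\C^*$. Their behavior at $0$ and $\infty$ gives \eqref{lax}, with the stated $P$ and with $B=\theta_\infty\sigma_3+\frac{ir}2[\Xi_1,\sigma_3]$. For $\lambda_0>0$ we have $\Xi f^{\sigma_3}=(y_0,\,ke^{-i\pi\nu}z_0)$. Hence
$$
y_0=\phi_1^{(1)}=\phi_1^{(2)},\qquad kz_0=e^{-i\pi\nu_2/2}\phi_2^{(1)}=e^{i\pi\nu_1/2}\phi_0^{(2)} .
$$
Four further recessive solutions are identified by their directions and normalized by \eqref{sides}:
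$$
y_{-1}=e^{i\pi(\nu_1/2-\theta_\infty)}\phi_0^{(1)},\quad z_{-1}=ke^{i\pi\mu}\phi_3^{(1)},\quad
y_1=e^{i\pi(\theta_\infty-\nu_2/2)}\phi_2^{(2)},\quad z_1=ke^{-i\pi\mu}\phi_3^{(2)} .
$$
Now \eqref{weber} gives \eqref{mono}.

\emph{Solvability.} Let $\nu,m,\mu,\kappa_\pm$ be bounded. Then all four products $\hat a_i\hat b_j$ are bounded. After conjugating the problem by a constant diagonal matrix, we may assume that the $\hat a_j,\hat b_j$ themselves are bounded. The ratios $f_j/\hat f_j$ do not depend on $r$.

Put $R=\Xi W_j^{-1}$ in the discs $|\lambda\mp1|<\frac12$ and $R=\Xi$ elsewhere. On the two circles $R$ has the jumps $W_j=I+O(r^{-1/2})$. On the rest of $\Sigma$ the jumps differ from $I$ by $O(e^{-c_1|r|(|\lambda|+1/|\lambda|)})$, with $c_1>0$. By the small-norm theorem \cite{DZ,FIKN}, $R$ exists for large $|r|$ and has a uniform expansion in $r^{-1/2}$. Its coefficients are polynomials in $\hat a_j,\hat b_j,\theta_0$, with the same parity structure as in \eqref{Wexp}. The first correction is the sum of the polar parts of the first terms of $W_1$ and $W_2$. With $p_j=\hat a_j/\zeta_j'$ and $q_j=\hat b_j/\zeta_j'$, this gives
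\begin{equation}\label{lead}
\begin{aligned}
\Xi_{12}(0)&=p_1-p_2+O(r^{-3/2}),& B_{12}&=ir(p_1+p_2)+O(r^{-1/2}),\\
\Xi_{21}(0)&=q_2-q_1+O(r^{-3/2}),& B_{21}&=ir(q_1+q_2)+O(r^{-1/2}).
\end{aligned}
\end{equation}
Note that $2ir\,p_1q_1=\nu_1$, $2ir\,p_2q_2=-\nu_2$, $2r\,p_1q_2=\kappa_+$ and $2r\,p_2q_1=\kappa_-$.

For any fixed $\ba$, the modulus $|E|$ is constant along the curves
\begin{equation}\label{curve}
4r+2i\nu\ln r=s_0+s_1,\qquad s_1\to+\infty .
\end{equation}
So the problem is solvable far out on these curves.

\emph{The tau-function.} From \eqref{sys} and \eqref{taudef},
$$
h=2\theta_\infty^2+2B_{12}B_{21}+r^2+2r^2P_{12}P_{21},\qquad h'=r\Tr\sigma_3Q=2r+4rP_{12}P_{21}.
$$
These are invariant under diagonal conjugation. So they expand in integer powers of $r$, with coefficients polynomial in $\nu,m,\mu,\kappa_\pm$. The expansions may be differentiated, by Cauchy's estimates in $r$. By \eqref{lead}, $h=r^2+4i\nu r+O(1)$ and $h'=2r+4i\nu+2(\kappa_++\kappa_-)+O(1/r)$. Since $\kappa_\pm'=\pm(4i-2\nu/r)\kappa_\pm$ and $\kappa_+\kappa_-=\nu_1\nu_2$, it follows that
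\begin{equation}\label{hexp}
h=r^2+4i\nu r+c+\frac{\kappa_+-\kappa_-}{2i}+O(1/r),
\end{equation}
with $c$ a polynomial in $\nu,m,\mu$.

Integrate the full expansion of $h/r$ from $r$ to infinity along \eqref{curve}, treating the terms with $\kappa_\pm$ by parts. This gives \eqref{Texp}. Two such curves stay at a bounded distance from each other, so they give the same normalization. For fixed $s_0,s_1$ the point $r$ depends holomorphically on $\nu$, and the limit $\cT\to1$ is locally uniform in $\ba$. Hence $\tau_\infty$ is jointly holomorphic near distant points of the curve. By Hartogs' lemma it is holomorphic everywhere.
\end{proof}

Let $e^{2\pi i\nu}=X$. We call $\nu$ \emph{admissible} if $U_\pm=0$ implies $\pm(\nu+m)\le0$, and $V_\pm=0$ implies $\pm(\nu-m)\le0$. By \eqref{prod}, this is automatic when $\nu\pm m\notin\Z\setminus\{0\}$.

\begin{lemma}\label{Linv8}
A solution has data $\ba$ with a given $\nu$ if and only if $\nu$ is admissible. The data extend holomorphically to nearby solutions.
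\end{lemma}
\begin{proof}
Necessity is clear from \eqref{mono}. Conversely, put $k=e^{-i\pi\nu}K_1$. If $\nu_1\notin\Z\setminus\{0\}$, then \eqref{mono} determines $a_1,b_1$, and \eqref{prod} gives $a_1b_1=\nu_1$. If $\nu_1\in\Z_{>0}$, then $U_+\ne0$ determines $a_1\ne0$. We put $b_1=\nu_1/a_1$, and the equation for $U_-$ follows from \eqref{prod}. The case $\nu_1\in\Z_{<0}$ and the pair $a_2,b_2$ are handled in the same way.
\end{proof}

\section{The Extended Differential Form and Its Localization}

In this section $d$ is the differential in the parameters of a family of solutions, at fixed $r$. Put
$$
\omega=dh+\Tr(B\,dP\,P^{-1})-d(\theta_0^2+\theta_\infty^2).
$$

\begin{lemma}\label{Lform}
We have $\partial_r\omega=dh/r$. Hence $d\ln\tau-\omega$ does not depend on $r$.
\end{lemma}
\begin{proof}
Let $\Delta=dP\,P^{-1}$. By \eqref{sys}, $r\Delta'=2dB+2[B,\Delta]$ and $r\Tr(\sigma_3\,dQ)=-2\Tr B'\Delta$. Therefore
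$$
dh=2\Tr B\,dB-r\Tr B'\Delta,\quad dh'=-2\Tr B'\Delta,\quad r(\Tr B\Delta)'=r\Tr B'\Delta+2\Tr B\,dB .
$$
These three identities give $r\,\partial_r\omega=dh$.
\end{proof}

Let $\ell\neq0$ be a functional on the solutions of \eqref{lax} with $\ell M=e^{2\pi i\sigma}\ell$. Put $\sy_j=\ell y_j$ and $\sz_j=\ell z_j$. Then $\sy_{j+2}=e^{-2\pi i\sigma}\sy_j$, and likewise for $\sz_j$. By \eqref{YZyz}, these are the numbers $\ell Y_j,\ell Z_j$ of \eqref{xi}, up to a common factor. Define
\begin{align}
\cC_0&=\frac{\prod_\pm G(1+\sigma\pm\theta_0)G(1-\sigma\pm\theta_\infty)}{G(1+2\sigma)G(1-2\sigma)},\notag\\
\Theta_0&=d\ln\cC_0+2\pi i\mu\,d\sigma+\sum_{j=0,1}\bigl[(\sigma-\ep_j\theta_0)\,d\ln\sz_j-(\sigma+\ep_j\theta_\infty)\,d\ln\sy_j\bigr],\label{Th0}\\
\Theta_\infty&=d\ln\cC_\infty+(\nu+m)\,d\ln U_++(\nu-m)\,d\ln V_++2\mu\,d\ln k .\label{Th8}
\end{align}

\begin{proposition}\label{Pform}
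We have $c=2\mu^2+m^2-\nu^2$, and
$$
d\ln\tau_0=\omega-\Theta_0,\qquad d\ln\tau_\infty=\omega-\Theta_\infty .
$$
\end{proposition}
\begin{proof}
We use the identity
\begin{equation}\label{barnes}
z\,d\ln\Gamma(1+z)=d\bigl[\ln G(1+z)+\tfrac12z^2+\tfrac12z(1-\ln2\pi)\bigr].
\end{equation}

\emph{At zero.} By analytic continuation it suffices to take $\sigma$ small. Proposition \ref{P0}(a) and Cauchy's estimates give
$$
d\ln\tau_0=\ln t\;d\sigma^2+o(1),\qquad \Tr(B\,dP\,P^{-1})=\ln t\;d\sigma^2+\Tr(S\,dg\,g^{-1})+o(1).
$$
By Lemma \ref{Lform},
$$
\omega-d\ln\tau_0=d(2\sigma^2-\theta_0^2-\theta_\infty^2)+\Tr(S\,dg\,g^{-1}).
$$
Let $L\in SL_2$ satisfy $LSL^{-1}=\sigma\sigma_3$, with first row $\ell$. Then $2\sigma L_{11}L_{22}=\theta_\infty+\sigma$ and $2\sigma L_{12}L_{21}=\theta_\infty-\sigma$. Hence
\begin{equation}\label{LL}
\sigma\Tr(\sigma_3\,dL\,L^{-1})=2\sigma(L_{22}\,dL_{11}-L_{21}\,dL_{12})=\sum_{j=0,1}(\sigma+\ep_j\theta_\infty)\,d\ln\ell\be_j .
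\end{equation}
The same holds for $Lg$, with $\theta_0$ in place of $\theta_\infty$. The form $\Tr(S\,dg\,g^{-1})$ is the expression for $Lg$ minus the one for $L$. By \eqref{YZ},
$$
\ell\be_j=e^{i\pi j\sigma}\frac{\Gamma(1-\sigma-\ep_j\theta_\infty)}{\Gamma(1-2\sigma)}\,\sy_j,\qquad
\ell g\be_{j+1}=e^{i\pi j\sigma}\frac{\Gamma(1+\sigma-\ep_j\theta_0)}{\Gamma(1+2\sigma)}\,\sz_j .
$$
By \eqref{barnes}, the Gamma functions contribute $d\ln\cC_0+d(\theta_0^2+\theta_\infty^2-2\sigma^2)$. The exponentials contribute $2\pi i\mu\,d\sigma$. This gives \eqref{Th0}.

\emph{At infinity.} Let $r\to\infty$ along \eqref{curve}. The estimates of Proposition \ref{Pinf} hold in a polydisc of radius $1/\ln|r|$ about $\ba$. So they may be differentiated at the cost of a factor $\ln|r|$. By \eqref{lead} and $\Tr BQ=2\theta_0$, up to $o(1)$,
\begin{align*}
\Tr(B\,dP\,P^{-1})&=ir\bigl[(p_1+p_2)\,d(q_2-q_1)+(q_1+q_2)\,d(p_1-p_2)\bigr]+2\theta_0\,d\ln(kr^{2\mu})\\
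&=\frac i2\,d(\kappa_+-\kappa_-)+\sum_j\frac{\nu_j}2\,d\ln\frac{\hat a_j}{\hat b_j}+2\theta_0\,d\ln(kr^{2\mu}).
\end{align*}
In $\omega$, the first term cancels the oscillating term of $dh$; see \eqref{hexp}. Also $d\ln\tau_\infty=4ir\,d\nu+\ln r\,dc+o(1)$. Inserting \eqref{fhat}, we get
$$
\omega-d\ln\tau_\infty=\ln r\;d(2\mu^2+m^2-\nu^2-c)+\Theta+o(1),
$$
\begin{multline*}
\Theta=d(c-\theta_0^2-\theta_\infty^2-\nu)+\nu_1\,d\ln a_1-\nu_2\,d\ln b_2+2\theta_0\,d\ln k\\
+\ln2\;d(m^2-3\nu^2)-2\pi i\nu\,d\theta_\infty+i\pi\,d(m\nu).
\end{multline*}
By Lemma \ref{Lform} the coefficient of $\ln r$ vanishes. For $\ba=(0,0,0,0,0,1)$ we have $P=I$ and $h=r^2$, so $c=0$ there. This determines $c$. Finally, express $a_1,b_2$ through $U_+,V_+$ by \eqref{mono}, and use \eqref{barnes} with $z=\nu\pm m$. This turns $\Theta$ into \eqref{Th8}.
\end{proof}

\begin{remark}\label{Rdrop}
The form $\Theta_\infty=\Theta$ is holomorphic in $\ba$, because $\nu_1\,d\ln a_1=b_1\,da_1$ and $\nu_2\,d\ln b_2=a_2\,db_2$. On a family where $\sy_i$ and $\sigma+\ep_i\theta_\infty$ vanish identically, \eqref{LL} shows that \eqref{Th0} holds with the term in $\sy_i$ omitted. The same is true for $\sz_j$ and $\sigma-\ep_j\theta_0$.
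\end{remark}

\section{Proof of Theorem \ref{T2}}\label{sec:T2}

The function $\cT$ does not depend on $k$, and it is invariant under the simultaneous scaling $(a_j,b_j)\mapsto(\alpha a_j,b_j/\alpha)$. Its Taylor series can therefore be regrouped as
\begin{equation}\label{Tn}
\cT=T_0+\sum_{n\ge1}\bigl(T_n\kappa_+^n+T_{-n}\kappa_-^n\bigr),
\end{equation}
where the $T_n$ are entire in $\nu,m,\mu,\ln r$. We define $\mathcal D=T_0$.

Fix $\nu,m,\mu$ and $r>0$. The coefficients $T_n$ are given by Cauchy integrals over the circle $|\kappa_+|=1$ or $|\kappa_-|=1$, with $\kappa_+\kappa_-=\nu_1\nu_2$. On these circles \eqref{Texp} is uniform. So $\mathcal D$ has the expansion claimed in the theorem. In addition, for large $r$,
\begin{equation}\label{Tbound}
T_{\pm1}=-\frac1{8r}+O(r^{-2}),\qquad |T_n|\le C\quad(n\in\Z).
\end{equation}

Now let $\nu\pm m\notin\Z_{<0}$. By \eqref{mono}, every triple $(U_+,V_+,k)\in(\C^*)^3$ comes from a unique $\ba$. Put $w=U_+V_+$, which is $e^{2\pi i\rho}$ in the notation \eqref{nurho}. By \eqref{kappa} and \eqref{mono},
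\begin{equation}\label{kw}
\kappa_+=\frac i{2\pi}e^{-i\pi\nu}\,\Gamma(1+\nu+m)\Gamma(1+\nu-m)\,e^{4ir}(8r)^{-2\nu}\,w .
\end{equation}
So $\hat\tau(\nu,w):=\cC_\infty(\nu)\tau_\infty$ is holomorphic in $w\in\C^*$. It has a convergent Laurent series $\sum_n w^n\cG_n(\nu)$, with $\cG_0=\cG$.

The change $(\nu,k)\mapsto(\nu+1,-k)$ at fixed $U_+,V_+$ preserves the monodromy data, by \eqref{prod} and \eqref{mono}. Hence it preserves the solution and the form $\omega$. It adds $d\ln w$ to $\Theta_\infty-d\ln\cC_\infty$. By Proposition \ref{Pform}, $\hat\tau(\nu,w)=c_0\,w\,\hat\tau(\nu+1,w)$ for an absolute constant $c_0$. In particular $\cG_1(\nu)=c_0\,\cG(\nu+1)$.

By \eqref{Tbound}, $w\,\cG_1(\nu)/\cG(\nu)\sim-\kappa_+/(8r)$. By \eqref{Cinf} and \eqref{kw}, $w\,\cG(\nu+1)/\cG(\nu)$ has the same leading term. So $c_0=1$, and
\begin{equation}\label{shift}
\hat\tau(\nu,w)=w\,\hat\tau(\nu+1,w).
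\end{equation}
It follows that $\cG_n(\nu)=\cG(\nu+n)$, first for generic $\nu$ and then by continuity. Thus \eqref{fourier} is the Laurent series of $\hat\tau$. If $\nu+m$ or $\nu-m$ is a negative integer, shift the index of summation. This proves the theorem, except for its last sentence. That sentence follows from Proposition \ref{Pmain} below and the identity $\Upsilon(\nu+1)=w\Upsilon(\nu)$ in its proof.

We also need the behavior on the real axis when $\kappa_\pm$ are unbounded. Apply \eqref{shift} twice and use \eqref{kw}. For $n\ge2$ this gives
$$
T_{\pm n}(\nu)=\alpha_\pm\beta_\pm^{\,n-2}\,r^{4-4n}\,T_{\pm(n-2)}(\nu\pm2),
$$
where $\alpha_\pm,\beta_\pm$ are entire in $\nu,m$ and independent of $r$ and $n$. By \eqref{Tbound}, $|T_{\pm n}|\le C^nr^{4-4n}$. Summing \eqref{Tn}, we obtain
\begin{equation}\label{real}
\cT=1-\frac{\kappa_++\kappa_-}{8r}+O\Bigl(\frac1r\Bigr),\qquad r\to+\infty,\quad\text{provided }\kappa_\pm=O(r).
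\end{equation}

\section{Proof of Theorem \ref{T1}}

We prove a statement with no restriction on $\Re\sigma$ or $\Re\nu$.

\begin{proposition}\label{Pmain}
If a solution has both Cauchy data $(S,g)$ and data $\ba$, then $\tau_0=\cR\,\tau_\infty$.
\end{proposition}
\begin{proof}
Let $\mathcal U$ be the set of triples $(S,g,\sigma)$ with
$$
2\sigma,\ \sigma\pm\theta_0,\ \sigma\pm\theta_\infty\notin\Z,\qquad X\notin\{0,e^{\pm2\pi im}\}.
$$
It is the complement of a proper analytic subset in a connected manifold, so it is connected and dense. On $\mathcal U$ every choice of $\nu$ is admissible, and $\sy_j,\sz_j,U_+,V_+$ are non-zero.

By \eqref{xi}, $e^{2\pi i\xi_1}=e^{-i\pi\mu}k\sy_0/\sz_1$ and $e^{2\pi i\xi_2}=e^{-i\pi\mu}k\sz_2/\sy_1$. Put
$$
v_1^\pm=\xi_1\pm\frac{\nu-m}2,\qquad v_2^\pm=\xi_2\pm\frac{\nu+m}2,\qquad s_j^\pm=\sin\pi v_j^\pm .
$$
Apply $\ell$ to \eqref{pl} for the triples $(y_0,z_0,z_1)$, $(y_0,y_1,z_1)$, $(y_1,y_2,z_2)$ and $(y_1,z_1,z_2)$. With \eqref{sides} this gives
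\begin{equation}\label{four}
\begin{aligned}
kV_+\sz_0/\sz_1&=e^{i\pi\nu}(1-e^{2\pi iv_1^-}),& V_+\sy_1/\sz_1&=e^{i\pi\theta_\infty}(1-e^{2\pi iv_1^+}),\\
kU_+\sy_2/\sy_1&=e^{i\pi\nu}(1-e^{2\pi iv_2^-}),& U_+\sz_1/\sy_1&=e^{i\pi\theta_0}(1-e^{2\pi iv_2^+}).
\end{aligned}
\end{equation}
In particular $s_j^\pm\ne0$, and
\begin{equation}\label{glue}
\frac{s_1^-}{s_1^+}=e^{2\pi i(\xi_2+\mu+\sigma)},\qquad
\frac{s_2^-}{s_2^+}=e^{2\pi i(\xi_1+\mu-\sigma)} .
\end{equation}

Let $\tilde\Upsilon=\cC_0\tau_0/(\cC_\infty\tau_\infty)$. By Proposition \ref{Pform},
$$
d\ln\tilde\Upsilon=(\Theta_\infty-d\ln\cC_\infty)-(\Theta_0-d\ln\cC_0).
$$
Eliminate $U_+,V_+$ by the right column of \eqref{four}, and $\sy_0,\sz_0$ by the definitions of $\xi_1,\xi_2$. The differentials of $k,\sy_1,\sz_1$ cancel, and we get
$$
d\ln\tilde\Upsilon=(\nu-m)\,d\ln s_1^++(\nu+m)\,d\ln s_2^++2\pi i\Lambda,
$$
\begin{multline*}
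\Lambda=\tfrac{\nu-m}2\,d(\theta_\infty+v_1^+)+\tfrac{\nu+m}2\,d(\theta_0+v_2^+)-\mu\,d\sigma\\
+(\sigma+\theta_\infty)\,d(\xi_1+\tfrac\mu2)-(\sigma-\theta_0)\,d(\xi_2+\sigma+\tfrac\mu2).
\end{multline*}
We compare this with
$$
\Upsilon:=\frac{\cC_0\cR}{\cC_\infty}=(2\pi)^{2\nu}e^{i\pi(\mathcal Q+(\nu^2-m^2)/2)}\prod_{j=1,2}\frac{\hat G(v_j^-)}{\hat G(v_j^+)} .
$$
Recall that $d\ln\hat G(v)=\ln2\pi\,dv-v\,d\ln\sin\pi v$. Together with \eqref{glue}, this gives
$$
\frac1{2\pi i}\,d\ln\frac{\tilde\Upsilon}\Upsilon=\Lambda+v_1^-\,d(\xi_2+\mu+\sigma)+v_2^-\,d(\xi_1+\mu-\sigma)-\tfrac12\,d\Bigl(\mathcal Q+\frac{\nu^2-m^2}2\Bigr).
$$
The right side vanishes. Indeed, in the sum of its first three terms the coefficients of $d\xi_1,d\xi_2,d\sigma,d\mu,d\nu,dm$ are
$$
\xi_2+\mu+\sigma,\quad \xi_1+\mu-\sigma,\quad \xi_1-\xi_2-\sigma,\quad \xi_1+\xi_2+\mu,\quad \tfrac\nu2,\quad-\tfrac m2 .
$$
So $\tilde\Upsilon/\Upsilon$ is locally constant.

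Next we show that it is single-valued on $\mathcal U$. We have $\hat G(v+1)=-\pi\hat G(v)/\sin\pi v$. By \eqref{glue}, $\Upsilon$ is unchanged under $\xi_j\mapsto\xi_j+1$. Under $(\nu,\xi_1,\xi_2)\mapsto(\nu+1,\xi_1+\frac12,\xi_2+\frac12)$ it is multiplied by
$$
e^{2\pi i\mu}(1-e^{2\pi iv_1^+})(1-e^{2\pi iv_2^+})=U_+V_+=w .
$$
By \eqref{shift}, $\tilde\Upsilon$ is multiplied by the same factor. Hence $\tilde\Upsilon/\Upsilon$ is constant on $\mathcal U$.

To find the constant, let $(S,g)\to(0,I)$ inside $\mathcal U$, so that $\ell$ tends to a row with non-zero entries. Choose $\nu\to0$. Then $\ba\to(0,0,0,0,0,1)$, and both $\tau_0$ and $\tau_\infty$ tend to $e^{r^2/2}$. Also $e^{2\pi i\xi_j}\to1$, so we may take $\xi_j\to0$. Then $\Upsilon,\cC_0,\cC_\infty\to1$, and the constant is $1$.

Finally, consider data outside $\mathcal U$. By Lemma \ref{Linv8}, $\ba$ is a holomorphic function of $(S,g)$ near the given point. So $\tau_0/\tau_\infty$ is holomorphic and non-zero there. It is the continuous extension of $\cR$.
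\end{proof}

Under the hypotheses of Theorem \ref{T1}, $\nu$ is admissible and $\kappa_\pm=O(r^{2|\Re\nu|})=o(r)$. The theorem now follows from Proposition \ref{P0}(a), the estimate \eqref{real} and Proposition \ref{Pmain}.\qed

\section{The Non-Generic Solutions}\label{sec:non}

We now take an arbitrary solution of \eqref{sys}, with arbitrary $\theta_0,\theta_\infty$. Its \emph{rotation} is the solution
$$
\tilde P(\tilde r)=P(r)\,i\sigma_2,\qquad \tilde B(\tilde r)=B(r),\qquad \tilde r=e^{i\pi/2}r .
$$
It has $\tilde\tau(\tilde r)=\tau(r)$, $\tilde\theta_0=-\theta_0$, $\tilde m=\mu$ and $\tilde\mu=m$. In the variable $r\lambda$, \eqref{yz} gives $\tilde y_j=y_j$ and $\tilde z_j=\pm z_{j+1}$. So, up to signs,
\begin{equation}\label{rot}
\tilde K_0=V_+,\qquad\tilde K_1=U_+,\qquad\tilde U_-=K_0,\qquad\tilde V_-=K_1 .
\end{equation}
If $X=0$, then $\tilde X\ne0$ by \eqref{prod}.

When $X=0$, conjugation by $\sigma_1$ lets us assume that $K_0=0$. If $K_1=0$ as well, then $2\mu\in\Z$ by \eqref{prod} for the rotation, and we may also assume $2\mu\le0$.

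\begin{theorem}\label{T3}
(a) If $X\ne0$, the solution has data $\ba$ for which \eqref{real} applies. Thus
$$
\tau=C_\infty\tau_\infty=C_\infty\,r^{2\mu^2+m^2-\nu^2}e^{r^2/2+4i\nu r}\Bigl(1-\frac{\kappa_++\kappa_-}{8r}+O(r^{-1})\Bigr),\qquad r\to+\infty.
$$

(b) If $X=0$, normalized as above, then the rotation has data with $\tilde\nu=-\mu$, and
\begin{equation}\label{sep}
\tau=C_\infty\,r^{2m^2}e^{-r^2/2+4\mu r}\bigl(1+O(r^{-1})\bigr),\qquad C_\infty=e^{i\pi m^2}\tilde C_\infty .
\end{equation}
If the solution has Cauchy data and $\tau=C_0\tau_0$, then
\begin{equation}\label{sepconst}
\frac{C_\infty}{C_0}=(2\pi)^{-\mu}\,2^{-2\mu^2}\,\frac{G(1-2\mu)\,G(1+2\sigma)\,G(1-2\sigma)}{\prod_\pm G(1\pm\sigma-\theta_0)\,G(1\pm\sigma-\theta_\infty)} .
\end{equation}
Indeterminate values are understood as limits within the family $K_0=0$.
\end{theorem}
\begin{proof}
(a) Admissibility imposes upper and lower bounds on $\nu$. They could conflict in only two ways: $U_+=V_-=0$ with $2m\in\Z_{>0}$, or $U_-=V_+=0$ with $2m\in\Z_{<0}$. In the first case $y_{-1},y_1,z_0$ are proportional. In the second case $z_{-1},z_1,y_0$ are proportional. Both cases contradict Lemma \ref{Lred}.

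Choose an admissible $\nu$ with $|\Re\nu|$ minimal. If $|\Re\nu|\le\frac12$, then $\kappa_\pm=O(r)$. If $\Re\nu>\frac12$, then $\nu-1$ is not admissible. So either $U_-=0$ and $\nu_1=0$, or $V_-=0$ and $\nu_2=0$. Hence $\kappa_-=0$, while $\kappa_+\to0$. The case $\Re\nu<-\frac12$ is symmetric.

(b) By \eqref{rot}, $-\mu$ is the largest lower bound imposed on $\tilde\nu$. So it is admissible, by the proof of (a). For this choice $\tilde b_1=0$, and hence $\tilde\kappa_-=0$. Also $\tilde\kappa_+$ is bounded between a curve \eqref{curve} and the ray $\arg\tilde r=\pi/2$.

Deform $\Sigma$ to the contour $\Re\bigl(e^{i\pi/4}(\lambda+1/\lambda\mp2)\bigr)=0$. Its two crosses stay disjoint, and its jumps decay for $0\le\arg\tilde r\le\pi/2$. So the small-norm argument, and with it the expansion of $h$, holds in that whole region. Integrating along circular arcs extends \eqref{Texp} to $\arg\tilde r=\pi/2$. This is \eqref{sep}.

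The rotation has Cauchy data $(S,e^{-i\pi S}g\,i\sigma_2)$ and the same jump $J$. So $\tilde\tau_0(\tilde r)=e^{i\pi\sigma^2}\tau_0(r)$, and $C_\infty/C_0=e^{i\pi(m^2-\sigma^2)}\tilde\cR$. At a generic point of the family $\tilde b_1=0$, relations \eqref{four} and \eqref{glue} hold, and $\tilde v_2^+=\tilde v_2^-$. By \eqref{glue} we may take $\tilde\xi_1=\sigma-m$. Then
$$
\tilde v_1^-=\sigma+\theta_0,\qquad \tilde v_1^+=\sigma-\theta_\infty,\qquad \tilde{\mathcal Q}=\sigma^2-m^2 .
$$
Substituting in \eqref{answer} gives \eqref{sepconst}. The remaining points follow by continuity and Lemma \ref{Linv0}.
\end{proof}

\begin{remark}
For $\theta_0=\theta_\infty=0$, part (b) covers the family studied by Tracy \cite{T}. For $\sigma=\theta_0=\theta_\infty=a/2$, the right side of \eqref{sepconst} is $(2\pi)^{-a/2}2^{-a^2/2}G(1+a)$. This is the Bessel kernel constant of \cite{E,DKV}, written in the variable $r$.
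\end{remark}

It remains to describe the origin. By Theorem \ref{T3}(b) we may pass to the rotation and assume that $X\ne0$ and $\tau=C_\infty\tau_\infty$. If $\Tr M=\pm2$, let $\sigma_{\min}$ be the least non-negative root of $2\cos2\pi\sigma=\Tr M$ such that
\begin{equation}\label{smin}
\sigma_{\min}\ge-\ep_i\theta_\infty\ \text{ for each eigenvector }y_i,\qquad
\sigma_{\min}\ge-\ep_j\theta_0\ \text{ for each eigenvector }z_j .
\end{equation}

\begin{theorem}\label{T4}
As $t\to0$, exactly one of the following occurs.

(a) $\Tr M\ne\pm2$. The solution has Cauchy data with $\Re\sigma\ge0$ such that
$$
\tau=C_0\,t^{\sigma^2}\bigl(1+F_{-1}(0)\,t^{1-2\sigma}+o(1)\bigr),\qquad C_\infty/C_0=\cR .
$$
Here $F_{-1}(0)=0$ if $\Re\sigma>\frac12$.

(b) $\sigma_{\min}=0$. The solution has Cauchy data with $\sigma=0$, $\tau\to C_0$, and $C_\infty/C_0=\cR$.

(c) $\sigma_{\min}>0$, and equality holds in \eqref{smin} for some vector. Then
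$$
\tau=C_0\,t^{\sigma_{\min}^2}\bigl(1+O(t)\bigr),\qquad C_\infty/C_0=\lim\cR .
$$
The limit is taken along a generic holomorphic curve of solutions on which this vector stays an eigenvector and the equality defines $\sigma$.

(d) $\sigma_{\min}=\frac12$, and there is no equality in \eqref{smin}. Then
$$
\tau=C_0\,t^{1/4}\bigl(\ln(1/t)+O(1)\bigr),\qquad C_\infty/C_0=\lim\frac{\cR}{1-2\sigma}.
$$
The limit is taken along a generic holomorphic curve of solutions, with $\sigma\to\frac12$.
\end{theorem}
\begin{proof}
If $\sigma_{\min}\ge1$, minimality forces an equality in \eqref{smin}. So the four cases are exhaustive. Case (b) follows from Lemma \ref{Linv0} and Propositions \ref{P0} and \ref{Pmain}.

(a) Admissibility imposes upper and lower bounds on $\sigma$. Two opposite bounds come from $y_i,y_{i+1}$, or from $z_j,z_{j+1}$, or from proportional $y_i,z_j$. In the first two cases the bounds coincide. In the third they are compatible by Lemma \ref{Lred}. So admissible values exist. Choose one with $\Re\sigma\ge0$ minimal. If $\Re\sigma>\frac12$, a lower bound is attained, and Proposition \ref{P0}(c) applies. Now use \eqref{short} and Proposition \ref{Pmain}.

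\emph{The curves for (c) and (d).} Take a small holomorphic disc in the space of $\ba$, with coordinate $\delta$, centered at the given solution. After a ramified change of $\delta$, both $\sigma$ and $\ell\ne0$ are holomorphic on it. In case (d) we require that $2\sigma$, $\sigma\pm\theta_0$ and $\sigma\pm\theta_\infty$ are non-integers for $\delta\neq0$.

In case (c) we may suppose by symmetry that the vector is $y_i$. We take the disc in the hypersurface $\wro{y_i}{y_{i+2}}=0$, with $\sigma=-\ep_i\theta_\infty$ and $\ell=\wro{y_i}{\cdot}$. We require that $\theta_\infty$ and $\theta_\infty\pm\theta_0$ are non-constant on it. Such a disc exists. Otherwise $\wro{y_i}{y_{i+2}}$ would vanish on a whole level set of one of these three functions, since the level sets are irreducible. But by \eqref{pl} this Wronskian is a combination, with non-zero coefficients, of $U_+,V_-$ or of $U_-,V_+$. So it changes under $(a_1,b_1)\mapsto(\alpha a_1,b_1/\alpha)$, which preserves the level sets.

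In both cases $\sigma$ is admissible for $\delta\ne0$. So $\tau_0=\cR\tau_\infty$ there, and $d\ln\cR=\Theta_\infty-\Theta_0$. The form $\Theta_\infty$ is holomorphic at $\delta=0$ by Remark \ref{Rdrop}.

\emph{The singularity of $\Theta_0$.} Up to a holomorphic form, $\Theta_0$ is the sum of $-d\ln[G(1+2\sigma)G(1-2\sigma)]$ and four terms
$$
\varpi=d\ln G(1-\chi)-\chi\,d\ln\mathsf v,\qquad
(\chi,\mathsf v)=(\sigma+\ep_j\theta_\infty,\ \sy_j)\ \text{ or }\ (\ep_j\theta_0-\sigma,\ \sz_j).
$$
Such a term is holomorphic at $\delta=0$ in each of the following situations:
\begin{itemize}
\item[(i)] $\chi(0)=0$;
\item[(ii)] $\chi(0)\notin\Z_{\ge0}$ and $\mathsf v(0)\ne0$;
\item[(iii)] $\chi(0)\in\Z_{>0}$, and the neighboring vector $y_{j+1}$ (or $z_{j+1}$) is not an eigenvector at $\delta=0$.
\end{itemize}
The first two are clear. For (iii), apply $\ell$ to \eqref{pl} for $y_{j-1},y_j,y_{j+1}$. This shows that $\sy_j\wro{y_{j-1}}{y_{j+1}}$ is a non-vanishing multiple of $\sy_{j+1}\sin\pi\chi$. So $\mathsf v$ is a non-vanishing multiple of $\sin\pi\chi$. Since $G(1-\chi)$ has a zero of order $n$ at $\chi=n$, the two residues in $\varpi$ cancel. The same argument applies to $\sz_j$.

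In case (d), an eigenvector $y_j$ has $\ep_j\theta_\infty\ge\frac12$, and an eigenvector $z_j$ has $\ep_j\theta_0\ge\frac12$. Also $\mathsf v(0)=0$ only for an eigenvector. So each of the four terms satisfies (i), (ii) or (iii). Hence $\cR/(1-2\sigma)$ has a finite non-zero limit.

In case (c), the term with $\sy_i$ is absent by Remark \ref{Rdrop}. The term with $\sy_{i+1}$ has $\mathsf v\ne0$ and $\chi=2\sigma$, so it cancels $-d\ln G(1-2\sigma)$. Consider a term with $\sz_j$. If $\chi(0)\notin\Z_{\ge0}$, then $\sz_j(0)\ne0$ by Lemma \ref{Lred}. If $\chi(0)\in\Z_{>0}$, then $z_{j+1}$ is not an eigenvector, by \eqref{smin}. So $\Theta_0$ is holomorphic, and $\cR$ has a finite non-zero limit.

\emph{The asymptotics.} In case (c), $\tau_0=\cR\tau_\infty$ is thus holomorphic on the disc. On a small circle $|\delta|=\mathrm{const}$, Proposition \ref{P0}(b,c) gives $t^{-\sigma^2}\tau_0=1+O(t)$. By the maximum principle this holds at the center as well.

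In case (d), $\tau_0/(1-2\sigma)$ is holomorphic on the disc. On a small circle, by \eqref{short}, it equals
$$
\frac{t^{\sigma^2}+F_{-1}(0)\,t^{(1-\sigma)^2}}{1-2\sigma}+O(t).
$$
The fraction is meromorphic at $\delta=0$, because $(S,g)$ is, by the proof of Lemma \ref{Linv0}. Its Laurent coefficients in $\delta$ are $t^{1/4}$ times polynomials in $\ln t$. Those of negative order must be $O(t)$, so they vanish. Hence $F_{-1}(0)=-1+O(1-2\sigma)$. The value at the center is then $t^{1/4}(\ln(1/t)+\mathrm{const})+O(t)$.
\end{proof}

In case (d), if $\theta_0,\theta_\infty\notin\frac12+\Z$ and $\nu\pm m\notin\Z$, the limit is just \eqref{answer} at $\sigma=\frac12$ with the factor $G(1-2\sigma)$ deleted. Here $\xi_1,\xi_2$ are computed from $\sy_j,\sz_j$. For the sine-Gordon equation \eqref{sG}, case (c) does not occur.

\section{Proof of the Long-Distance ILT-Conjecture}\label{sec:ILT}

The paper \cite{ILT} works with the tau-function of type $D_8$,
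$$
\tau_8=x^{1/4}e^{iu/4}\tau^{1/2},
$$
which is entire in $\ln x$. It labels the solutions of \eqref{sG} by monodromy coordinates $(\nu_*,\rho_*)$. For real $\nu_*$ these are characterized by $u\approx\sum_\pm b_\pm e^{\pm ix}x^{\pm i\nu_*-1/2}$ modulo $2\pi$, where
\begin{equation}\label{bpm}
b_+b_-=-4\nu_*,\qquad b_-=-e^{\frac{\pi\nu_*}2+\frac{i\pi}4}\,2^{1-2i\nu_*}\frac{\Gamma(1+i\nu_*)}{\sqrt{2\pi}}\,e^{-4\pi i\rho_*}.
\end{equation}
The other values are obtained by analytic continuation. The following statement was conjectured in \cite[Section 3.2]{ILT}.

\begin{theorem}\label{T5}
There is a function $\mathcal D_8(\nu_*,x)$, entire in $\nu_*$ and $\ln x$, with an asymptotic expansion $1+\sum_{l\ge1}D_{8,l}(\nu_*)x^{-l}$ as $x\to+\infty$, such that for all $(\nu_*,\rho_*)\in\C^2$
\begin{gather*}
\tau_8=\mathrm{const}\cdot\sum_{n\in\Z}e^{4\pi in\rho_*}\,\cG_8(\nu_*+in,x),\\
\cG_8(\nu_*,x)=e^{\frac{i\pi\nu_*^2}4}\,2^{\nu_*^2}(2\pi)^{-\frac{i\nu_*}2}\,G(1+i\nu_*)\,x^{\frac{\nu_*^2}2+\frac14}e^{\frac{x^2}{16}+\nu_*x}\,\mathcal D_8(\nu_*,x).
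\end{gather*}
The series converges locally uniformly.
\end{theorem}
\begin{proof}
Take $\theta_0=0$, $k=1$, $\nu=a_1b_1$, and
$$
b_2=-ie^{i\pi\nu}a_1,\qquad a_2=-ie^{-i\pi\nu}b_1 .
$$
Then $m=0$, $K_0=K_1$ and $U_\pm=-V_\pm$. These monodromy data are invariant under conjugation by $\sigma_1$. So $P=e^{-iu\sigma_1/2}$ and $e^{iu/2}=P_{11}-P_{12}$. Put $v=e^{-i\pi\nu}V_+=\sqrt{2\pi}\,a_1/\Gamma(1+\nu)$, and normalize
$$
\tau_8(\nu,v)=G(1+\nu)(2\pi)^{-\nu/2}\,2^{-3\nu^2/2}e^{i\pi\nu^2/4}\,x^{1/4}\bigl(\tau_\infty e^{iu/2}\bigr)^{1/2}.
$$
The branch of the root is fixed by $(\cT e^{iu/2})^{1/2}\to1$ along \eqref{curve}. By Hartogs' lemma, the root is entire in $(a_1,b_1,\ln x)$.

By the proof of Proposition \ref{Pinf}, $(\cT e^{iu/2})^{1/2}$ has a uniform expansion in powers $r^{-l/2}$. The $l$-th coefficient is a polynomial in $\hat a_1,\hat b_1$ of the same parity as $l$, and the expansion begins with $1+iu/4+O(1/r)$. As in Section \ref{sec:T2}, its zeroth Laurent coefficient in $a_1$ at fixed $\nu$ is entire in $\nu$. By parity, that coefficient has an expansion in integer powers of $1/r$.

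We have $\tau_8^2=e^{i\pi\nu^2}x^{1/2}e^{iu/2}\,\hat\tau(\nu,w)$ with $w=-e^{2\pi i\nu}v^2$. The shift $\nu\mapsto\nu+1$ at fixed $v$ changes the signs of all six Wronskians, so it replaces $P$ by $-P$. With \eqref{shift} this gives $\tau_8(\nu,v)^2=-v^2\tau_8(\nu+1,v)^2$. Hence
$$
\tau_8(\nu,v)=\pm iv\,\tau_8(\nu+1,v),
$$
with a fixed sign. So the convergent Laurent series of $\tau_8$ in $v$ is $\sum_n(\pm iv)^n\cG^\circ(\nu+n,x)$, where
$$
\cG^\circ(\nu,x)=G(1+\nu)(2\pi)^{-\nu/2}\,2^{-\nu^2}e^{i\pi\nu^2/4}\,x^{1/4-\nu^2/2}e^{x^2/16+i\nu x}\,\mathcal D^\circ(\nu,x).
$$
Here $\mathcal D^\circ$ is the zeroth coefficient described above.

Finally, apply the symmetry $u(x)\mapsto-\overline{u(\bar x)}$, which replaces $\tau_8(x)$ by $\overline{\tau_8(\bar x)}$. Put $\bar\nu=i\nu_*$ and $e^{-4\pi i\rho_*}=\overline{\pm iv}$. This gives the stated series. For real $\nu_*$, comparing its terms $n=0,\pm1$ with $1+iu/4$ gives \eqref{bpm}. So the parameters are those of \cite{ILT}.
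\end{proof}

\end{document}
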